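\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Maximum Number of Almost Similar Triangles\\ in Three and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_d(n,T,\eps)$ be the largest number of triangles spanned by $n$ points of $\R^d$ whose angles are within $\eps$ of those of a triangle $T$. Balogh, Clemen and Lidick\'y found its asymptotics in the plane for almost every $T$, and raised the problem in higher dimensions. We solve it in $\R^3$: for almost every $T$ and small $\eps$, the maximum is $n^3/15-O(n\log n)$ if $T$ is acute and $n^3/24-O(n\log n)$ if $T$ is obtuse. For the equilateral triangle we solve it in every dimension, the answer being $\frac{d-1}{6(d+2)}n^3-O_d(n\log n)$. These results are exact for infinitely many $n$, and follow from two hypergraph Tur\'an theorems that we prove without a computer. We also show that, as $\eps\to0$, the maximum density of almost every acute triangle tends to $2/5$ in every dimension $d\geq3$.
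\end{abstract}

\noindent\textbf{Keywords:} similar triangles, extremal hypergraphs, iterated blow-ups.

\noindent 2020 Mathematics Subject Classification: 52C10, 05D05, 05C65

\section{Introduction}

Two triangles are \emph{$\eps$-similar} if, after sorting the angles of each by size, corresponding angles differ by less than $\eps$. Write $g_d(n,T,\eps)$ for the maximum number of triples that are $\eps$-similar to $T$ in an $n$-point subset of $\R^d$. The planar problem was introduced by B\'ar\'any and F\"uredi~\cite{BF}, following work of Conway, Croft, Erd\H{o}s and Guy~\cite{CCEG} on the angles of point sets. They settled it for the equilateral triangle.

\begin{theo}[B\'ar\'any, F\"uredi~\cite{BF}]
If $T$ is equilateral and $\eps<1^\circ$, then $g_2(n,T,\eps)\leq(n^3-n)/24$, with equality when $n$ is a power of $3$.
\end{theo}

The extremal set consists of three tiny clusters at the vertices of $T$, each arranged in the same way. It is also extremal for typical shapes. Throughout, \emph{almost every} refers to Lebesgue measure on the triples of angles.

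\begin{theo}[Balogh, Clemen, Lidick\'y~\cite{BCL}]\label{thm:BCL}
Almost every triangle $T$ admits an $\eps>0$ with $g_2(n,T,\eps)=(1+o(1))n^3/24$.
\end{theo}

The proof combines flag algebra computations with a stability argument. At the end of~\cite{BCL} the authors ask for the behaviour of $g_d$ when $d\geq3$. They point out two constructions that beat the planar one: an iterated tetrahedron with four congruent faces when $T$ is acute, and an iterated regular simplex when $T$ is equilateral. They also suggest that obtuse triangles profit less from additional dimensions. Almost \emph{congruent} triangles were subsequently studied in~\cite{BCD}, but we know of no sharp upper bound on $g_d$ for any $d\geq3$.

Our main result answers the question in space. The tetrahedron is optimal for typical acute triangles, while typical obtuse triangles gain nothing from the third dimension.

\begin{theo}\label{thm:space}
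For almost every triangle $T$ there is an $\eps_0>0$ such that the following hold for all $0<\eps\leq\eps_0$ and all $n$.
\begin{itemize}
\item[(a)] If $T$ is acute, then $g_3(n,T,\eps)\leq\frac1{15}(n^3-n)$, with equality when $n$ is a power of $4$.
\item[(b)] If $T$ is obtuse, then $g_3(n,T,\eps)\leq\frac1{24}(n^3-n)$, with equality when $n$ is a power of $3$.
\end{itemize}
For general $n$, both bounds are attained up to an additive $O(n\log n)$.
\end{theo}

The excluded shapes lie on finitely many algebraic curves. For the equilateral triangle we treat all dimensions, with an explicit range of $\eps$ (in radians).

\begin{theo}\label{thm:equi}
Let $T$ be equilateral, $d\geq2$ and $0<\eps\leq\frac1{12d}$. Then for all $n$,
\[
g_d(n,T,\eps)\leq\frac{d-1}{6(d+2)}(n^3-n).
\]
Equality holds when $n$ is a power of $d+1$, and in general the bound is attained up to an additive $O_d(n\log n)$.
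\end{theo}

Thus almost all triples can be almost equilateral once the dimension is large. Typical triangles behave differently. Let
\[
\gamma_d(T):=\lim_{\eps\to0}\ \lim_{n\to\infty}\ g_d(n,T,\eps)\Big/\binom n3 .
\]
Both limits exist by monotonicity, which in $n$ follows by averaging over subsets.

\begin{theo}\label{thm:alld}
For almost every triangle $T$ and every $d\geq3$, we have $\gamma_d(T)=2/5$ if $T$ is acute, and $1/4\leq\gamma_d(T)\leq0.2871$ if $T$ is obtuse.
\end{theo}

We do not determine the value for obtuse triangles when $d\geq4$. Section~\ref{sec:concl} describes an obstacle that first appears in $\R^4$.

A second problem posed in~\cite{BCL} is to derive the density $1/4$ from a small family of forbidden $3$-graphs. The strongest result we know in this direction says that the tight $5$-cycle minus an edge, $C_5^-=\{124,125,134,235\}$, has Tur\'an density $1/4$. It was proved with flag algebras by Lidick\'y, Mattes and Pfender~\cite{LMP} and by Bodn\'ar, Le\'on, Liu and Pikhurko~\cite{BLLP}. Our proof of Theorem~\ref{thm:space}(b) goes beyond it by allowing copies of $C_5^-$. Let $K_4^-=\{123,124,134\}$ and
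\begin{gather*}
F_1=C_5^-\cup\{146,456\},\qquad F_2=C_5^-\cup\{156,456\},\\
F_3=\{124,125,134,135,127,237,146,456\}.
\end{gather*}

\begin{theo}\label{thm:turan}
We have $\textup{ex}(n,\{K_4^-,F_1,F_2,F_3\})=\frac14\binom n3(1+o(1))$.
\end{theo}

Each $F_i$ contains $C_5^-$, and so does a blow-up of $K_4^-$. Hence Theorem~\ref{thm:turan} implies the result of~\cite{BLLP,LMP}.

Theorem~\ref{thm:alld} relies on two published flag algebra results. Our other proofs use neither computation nor stability. We charge non-edges to vertex links and prove an inequality in each link separately. These inequalities involve only ratios of local counts, so they are sharp on all levels of an iterated construction at once.

The closest earlier result of this kind is due to Ascoli, He and Yu~\cite{AHY}. They showed that the iterated blow-up of an edge has the most edges among $3$-graphs whose tight components are tripartite. Our Theorem~\ref{thm:A} can also be viewed as a local form of the Moon--Moser bound~\cite{MM} on triangles in terms of two-edge paths. A comparison between the edges of an auxiliary graph and its pairs at distance two appears in Graham's work on the tight $5$-cycle; see~\cite[Lemma 10]{DLPV}.

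Section~\ref{sec:prep} fixes notation, finds the forbidden configurations and gives the constructions. Section~\ref{sec:turan} contains the two Tur\'an theorems, and Section~\ref{sec:main} deduces the results stated above. Open problems are collected in Section~\ref{sec:concl}.

\section{Preparation}\label{sec:prep}

\subsection{Terminology and notation}

Let $G$ be a $3$-graph with $e(G)$ edges. For distinct vertices $x,y$, let $N(x,y)$ be the set of $z$ with $xyz\in E(G)$. The \emph{link} $L(z)$ is the graph of all pairs $xy$ with $xyz\in E(G)$, and $|L(z)|$ is its number of edges. A \emph{homomorphism} is a vertex map that sends edges to edges. For a finite set $P\subseteq\R^d$, let $G(P,T,\eps)$ be the $3$-graph of the triples of $P$ that are $\eps$-similar to $T$.

\begin{defn}
Two pairs of vertices of $G$ are \emph{adjacent} if some edge contains both. The resulting graph distance between pairs is the \emph{tight distance}. A set $Q\subseteq V(G)$ is \emph{linked} if it contains a pair $p$ such that every pair in $Q$ has tight distance at most $3$ from $p$. The connecting edges may use vertices outside $Q$.
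\end{defn}

If $T$ has sides $a\leq b\leq c$, we use $X=b^2/a^2$ and $Y=c^2/a^2$ as coordinates for its shape. By the law of sines, this is a smooth change of coordinates from the angles. So a nonzero Laurent polynomial in $X,Y$ vanishes only on a null set of shapes. We call such a zero set an \emph{algebraic curve}.

\subsection{Forbidden configurations}

\begin{lemma}\label{lem:generic}
Let $d\geq2$. For every $T$ outside finitely many algebraic curves there is an $\eps_0>0$ such that $G(P,T,\eps)$ has no linked set of size $d+2$ whenever $P\subseteq\R^d$ and $\eps\leq\eps_0$.
\end{lemma}

\begin{proof}
Suppose that $T$ admits linked sets of size $d+2$ for a sequence of values $\eps\to0$. Translate and scale each of them so that its pair $p$ contains the origin and has length $1$.

The ratio of the lengths of two adjacent pairs is within a factor $1+o(1)$ of a ratio of sides of $T$. Hence each squared distance in the linked set is within a factor $1+o(1)$ of a member of
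\[
\Lambda=\{X^iY^j:\ i,j\in\mathbb Z,\ |i|,|j|\leq3\}.
\]
Passing to a convergent subsequence, we obtain distinct points $q_0,\dots,q_{d+1}\in\R^d$ whose squared distances $D_{k\ell}=|q_k-q_\ell|^2$, $k\neq\ell$, all lie in $\Lambda$. The $d+1$ vectors $q_k-q_0$ are linearly dependent, so their Gram determinant vanishes:
\begin{equation}\label{eq:gram}
\det\big(D_{0k}+D_{0\ell}-D_{k\ell}\big)_{k,\ell=1}^{d+1}=0,\qquad\text{where }D_{kk}=0.
\end{equation}

There are finitely many ways to assign monomials to the $D_{k\ell}$. Each turns the left side of \eqref{eq:gram} into a Laurent polynomial in $X,Y$. At $X=Y=1$ the matrix has diagonal entries $2$ and all other entries $1$, so its determinant is $d+2$. Thus none of these polynomials is identically zero, and $T$ lies on one of their zero sets.
\end{proof}

For the equilateral triangle we make this quantitative. The inequality \eqref{eq:schutte} below is due to Sch\"utte~\cite{Sch}; we include the standard proof by Radon's theorem.

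\begin{lemma}\label{lem:equi}
If $T$ is equilateral, $d\geq 2$, $\eps\leq\frac1{12d}$ and $P\subseteq\R^d$, then $G(P,T,\eps)$ has no linked set of size $d+2$.
\end{lemma}

\begin{proof}
Take any $d+2$ points of $\R^d$, with smallest distance $m$ and largest distance $M$. By Radon's theorem they split into $p_1,\dots,p_k$ and $q_1,\dots,q_\ell$ with equal convex combinations $\sum\alpha_ip_i=\sum\beta_jq_j$. Expanding the squares gives
\[
2\sum_{i,j}\alpha_i\beta_j|p_i-q_j|^2=\sum_{i,i'}\alpha_i\alpha_{i'}|p_i-p_{i'}|^2+\sum_{j,j'}\beta_j\beta_{j'}|q_j-q_{j'}|^2 .
\]
Therefore $2m^2\leq(2-\frac1k-\frac1\ell)M^2\leq(2-\frac4{d+2})M^2$, that is,
\begin{equation}\label{eq:schutte}
M^2/m^2\geq1+2/d .
\end{equation}

The lengths of adjacent pairs have ratio at most $\rho=\sin(\frac\pi3+\eps)/\sin(\frac\pi3-\eps)$. As $\cot(\frac\pi3-\frac1{24})<\frac23$, we have $\log\rho\leq\frac43\eps$. A linked set has $M/m\leq\rho^6$, and so
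\[
\log(M^2/m^2)\leq16\eps\leq\frac4{3d}\leq\frac2{d+1}<\log\Big(1+\frac2d\Big).
\]
By \eqref{eq:schutte}, it cannot have $d+2$ points.
\end{proof}

The next lemma is the only place where obtuseness is used.

\begin{lemma}\label{lem:obtuse}
For every obtuse $T$ outside finitely many algebraic curves there is an $\eps_0>0$ such that $G(P,T,\eps)$ is $K_4^-$-free for all $d$, all $P\subseteq\R^d$ and all $\eps\leq\eps_0$.
\end{lemma}

\begin{proof}
Exclude the curves $X^iY^j=1$ with $|i|,|j|\leq3$ and $(i,j)\neq(0,0)$. Suppose that $K_4^-$ occurs for arbitrarily small $\eps$. Its four vertices form a linked set and may be assumed to lie in $\R^3$. The limiting argument of Lemma~\ref{lem:generic} gives distinct points $z,x_1,x_2,x_3$ such that each triangle $zx_ix_{i+1}$ is similar to $T$, with indices modulo $3$.

Let $s_i$ and $t_i$ be the two different sides of $T$ that correspond to $zx_i$ and $zx_{i+1}$ in this triangle. Then
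\[
\prod_{i=1}^3\frac{s_i}{t_i}=\prod_{i=1}^3\frac{|z-x_i|}{|z-x_{i+1}|}=1.
\]
By the choice of $T$, this is an identity in the symbols $a,b,c$. So the three arcs $s_i\to t_i$ form a loopless digraph on $\{a,b,c\}$ in which each in-degree equals the corresponding out-degree. Such a digraph is a directed triangle.

Consequently the three angles $\angle x_izx_{i+1}$ are the three angles of $T$. By the triangle inequality on the sphere, each is at most the sum of the other two. This is false for an obtuse triangle.
\end{proof}

\begin{lemma}\label{lem:F}
If $F_1$, $F_2$ or $F_3$ has a homomorphism to $G$, then $G$ has a linked set of size $5$.
\end{lemma}

\begin{proof}
In each $F_i$, any two of the vertices $1,\dots,5$ lie in a common edge, so their images are distinct. The pairs $14,24,15,25$ are adjacent to $12$. The pairs $13,34,23,35$ have tight distance at most $2$ from $12$. Finally, $45$ has tight distance at most $3$ from $12$, through $14,46$ in $F_1$ and $F_3$, and through $15,56$ in $F_2$. A homomorphism does not increase these distances.
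\end{proof}

\subsection{The constructions}

The following is the iterated construction of~\cite{BF,BCL}.

\begin{lemma}\label{lem:lower}
Suppose that some $r\geq3$ points of $\R^d$ span $m$ triangles that are $\eps$-similar to $T$. Then $g_d(n,T,\eps)\geq m\,\frac{n^3-n}{r^3-r}$ whenever $n$ is a power of $r$. If $m=\binom r3$, then for all $n$,
\[
g_d(n,T,\eps)\geq\frac{r-2}{6(r+1)}(n^3-n)-O_r(n\log n).
\]
\end{lemma}

\begin{proof}
Write $g(n)=g_d(n,T,\eps)$. Replace the $i$th point by a sufficiently small copy of an optimal set of $n_i$ points. Since $\eps$-similarity is an open condition,
\[
g(n_1+\dots+n_r)\geq\sum_ig(n_i)+\sum n_in_jn_k,
\]
where the last sum is over the $m$ triangles. Taking equal $n_i$ gives the first statement by induction.

Now let $m=\binom r3$ and $\kappa=\frac{r-2}{6(r+1)}=\binom r3/(r^3-r)$. Choose $n_i=n/r+t_i$ with $|t_i|<1$ and $\sum t_i=0$. Then
\[
\kappa\Big(n^3-\sum_in_i^3\Big)-\sum_{i<j<k}n_in_jn_k=O_r(n),
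\]
because the cubic terms in $n$ cancel and the quadratic terms are multiples of $\sum t_i$. So $\Delta(n)=\kappa(n^3-n)-g(n)$ satisfies $\Delta(n)\leq\sum_i\Delta(n_i)+O_r(n)$, which gives $\Delta(n)\leq O_r(n\log n)$.
\end{proof}

We apply this with $m=\binom r3$ to three sets.
\begin{itemize}
\item For any $T$, take its three vertices.
\item For equilateral $T$, take the $d+1$ vertices of a regular simplex.
\item For acute $T$, take the points $(p,q,s)$, $(p,-q,-s)$, $(-p,q,-s)$, $(-p,-q,s)$, where
\[
8p^2=b^2+c^2-a^2,\qquad 8q^2=a^2+c^2-b^2,\qquad 8s^2=a^2+b^2-c^2 .
\]
Any three of them form a triangle with sides $a,b,c$.
\end{itemize}

\section{Two Tur\'an theorems}\label{sec:turan}

\begin{theo}\label{thm:A}
Let $r\geq3$. If a $3$-graph $G$ on $n$ vertices has no linked set of size $r+1$, then
\[
e(G)\leq\frac{r-2}{6(r+1)}(n^3-n).
\]
\end{theo}

\begin{theo}\label{thm:B}
Let $G$ be a $K_4^-$-free $3$-graph on $n$ vertices. If none of $F_1,F_2,F_3$ has a homomorphism to $G$, then $e(G)\leq\frac1{24}(n^3-n)$.
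\end{theo}

\subsection{Charging non-edges to links}

For a triple $xyz\notin E(G)$, put
\[
U_z(xyz)=N(z,x)\cap N(z,y),\qquad U(xyz)=U_x(xyz)\cup U_y(xyz)\cup U_z(xyz).
\]
We call $z$ an \emph{apex} of $xyz$ if $U_z(xyz)\neq\emptyset$. In that case the pairs $zx$ and $zy$ have tight distance at most $2$. A non-edge with at least two apexes is \emph{shared}. Let $m_1$ be the number of non-edges with exactly one apex, and let $m_2$ be the number of shared ones. Then
\begin{equation}\label{eq:total}
n(n-1)+2m_1+2m_2\leq n(n-1)+2\binom n3-2e(G)=\frac{n^3-n}3-2e(G).
\end{equation}

Two vertices $x,y\neq z$ are \emph{free at $z$} if either $x=y$, or $xyz$ is a non-edge whose only apex is $z$. Let $f_z(x)\geq1$ be the number of vertices $y$ such that $x,y$ are free at $z$. We have
\begin{equation}\label{eq:f}
\sum_z\sum_{x\neq z}f_z(x)=n(n-1)+2m_1,\qquad\sum_z2|L(z)|=6e(G).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:A}}

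Fix a vertex $z$ and write $f=f_z$.

\begin{claim}\label{cl:CW}
For every $v\neq z$ we have $\sum_{w\in N(z,v)}1/f(w)\leq r-2$.
\end{claim}

\begin{proof}
Join two distinct vertices of $N(z,v)$ if they are free at $z$, and let $I$ be an independent set in this graph. We show that $\{z,v\}\cup I$ is linked, with $p=zv$.

For $w\in I$, the pairs $zw$ and $vw$ are adjacent to $zv$. Let $w,w'\in I$ be distinct. If $zww'$ is an edge, then $ww'$ is adjacent to $zw$. Otherwise $z$ is an apex of $zww'$, as witnessed by $v$. Since $w,w'$ are not free at $z$, there is a second apex, say $w$. Then $ww'$ has tight distance at most $2$ from $zw$, and so at most $3$ from $zv$.

Hence every independent set has size at most $r-2$. The Caro--Wei inequality~\cite{Caro,Wei} states that the independence number of a graph is at least $\sum_w1/(1+\deg w)$. Here $1+\deg w\leq f(w)$, and the claim follows.
\end{proof}

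Multiply the inequality of Claim~\ref{cl:CW} by $f(v)$ and sum over $v$:
\[
(r-2)\sum_{v\neq z}f(v)\geq\sum_{vw\in L(z)}\left(\frac{f(v)}{f(w)}+\frac{f(w)}{f(v)}\right)\geq2|L(z)|.
\]
Summing over $z$ and using \eqref{eq:f} and \eqref{eq:total}, we get
\[
6e(G)\leq(r-2)\Big(\frac{n^3-n}3-2e(G)\Big),
\]
which rearranges to the stated bound.\qed

\subsection{Proof of Theorem~\ref{thm:B}}

The proof of Theorem~\ref{thm:A} discards the shared triples. Now we must use them, and we divide each one among its apexes.

Since $G$ is $K_4^-$-free, it has the following two properties.
\begin{itemize}
\item[(i)] If $x,y\in N(z,u)$ are distinct, then $xyz$ is a non-edge, and $z$ is an apex of it.
\item[(ii)] For every non-edge $xyz$, the sets $U_x(xyz)$, $U_y(xyz)$ and $U_z(xyz)$ are disjoint.
\end{itemize}
For a shared triple define $s_z(xyz)=|U_z(xyz)|/|U(xyz)|$. By (ii), the three shares of the triple add up to $1$.

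\begin{claim}\label{cl:U}
If $xyz$ is shared and $u\in U_z(xyz)$, then $|U(xyz)|\leq f_z(u)$.
\end{claim}

\begin{proof}
We show that $u,v$ are free at $z$ for every $v\in U(xyz)$. We may assume $v\neq u$. The vertex $v$ lies in $N(z,x)$ or in $N(z,y)$, and $u$ lies in both. So by (i), $zuv$ is a non-edge with apex $z$.

Suppose that it has another apex. Then there is a vertex $w$ such that $uvw$ is an edge and at least one of $zuw$, $zvw$ is an edge.

\smallskip\noindent\textbf{Case 1:} $v\notin U_z(xyz)$. By the symmetry between $x$ and $y$, assume $v\in U_y(xyz)$. Then $zyu,zyv,zxu,yxv$ are edges. The map $(1,\dots,6)\mapsto(z,y,x,u,v,w)$ is a homomorphism from $F_1$ if $zuw$ is an edge, and from $F_2$ if $zvw$ is an edge.

\smallskip\noindent\textbf{Case 2:} $v\in U_z(xyz)$. Now $u$ and $v$ play the same role, so assume that $zuw$ is an edge. As $xyz$ is shared, we may also assume that there is a vertex $t\in U_y(xyz)$. Then $(1,\dots,7)\mapsto(z,y,x,u,v,w,t)$ is a homomorphism from $F_3$.

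\smallskip Both cases contradict the hypothesis.
\end{proof}

We also need an elementary inequality. Write $t_+=\max\{t,0\}$.

\begin{claim}\label{cl:ineq}
For all positive reals $A,B,\alpha,\beta$,
\[
\left(\frac\alpha A+\frac{(A-\beta)_+}\alpha\right)+\left(\frac\beta B+\frac{(B-\alpha)_+}\beta\right)\geq2 .
\]
\end{claim}

\begin{proof}
By symmetry assume $\alpha\leq\beta$. As a function of $A$, the first bracket decreases for $A\leq\beta$. For $A>\beta$ its derivative is $1/\alpha-\alpha/A^2>0$. So it is at least its value $\alpha/\beta$ at $A=\beta$. The second bracket is at least $\beta/B+B/\beta-\alpha/\beta\geq2-\alpha/\beta$.
\end{proof}

\begin{claim}\label{cl:link}
For every vertex $z$,
\[
2|L(z)|\leq\sum_{x\neq z}f_z(x)+\sum_{(x,y)}s_z(xyz),
\]
where the last sum is over the ordered pairs $(x,y)$ for which $xyz$ is shared.
\end{claim}

\begin{proof}
Write $f=f_z$ and $d(u)=|N(z,u)|$. For the first sum,
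\begin{equation}\label{eq:first}
\sum_{u\neq z}f(u)\geq\sum_{u\neq z}\ \sum_{x\in N(z,u)}\frac{f(u)}{d(u)} .
\end{equation}

For the second sum, fix $u$ and $x\in N(z,u)$. By (i), for each $y\in N(z,u)$ either $x,y$ are free at $z$ or $xyz$ is shared. The latter therefore happens for at least $(d(u)-f(x))_+$ vertices $y$. Using Claim~\ref{cl:U},
\begin{equation}\label{eq:second}
\sum_{(x,y)}s_z(xyz)=\sum_{u\neq z}\ \sum_{\substack{x,y\in N(z,u)\\ xyz\text{ shared}}}\frac1{|U(xyz)|}\geq\sum_{u\neq z}\ \sum_{x\in N(z,u)}\frac{(d(u)-f(x))_+}{f(u)} .
\end{equation}

Add \eqref{eq:first} and \eqref{eq:second}. On the right, each edge $ux$ of $L(z)$ appears in both orders. Its total contribution is the expression in Claim~\ref{cl:ineq} with $A=d(u)$, $B=d(x)$, $\alpha=f(u)$ and $\beta=f(x)$, so it is at least $2$.
\end{proof}

Sum Claim~\ref{cl:link} over $z$. The shares contribute $2m_2$ in total, so \eqref{eq:f} and \eqref{eq:total} give
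\[
6e(G)\leq n(n-1)+2m_1+2m_2\leq\frac{n^3-n}3-2e(G).
\]
Hence $e(G)\leq(n^3-n)/24$.\qed

\section{Proofs of the main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:space}}

Let $T$ lie outside the curves of Lemma~\ref{lem:generic} for $d=3$, and outside those of Lemma~\ref{lem:obtuse}. Let $\eps$ be small, let $P\subseteq\R^3$ have $n$ points, and put $G=G(P,T,\eps)$.

By Lemma~\ref{lem:generic}, $G$ has no linked set of size $5$. Theorem~\ref{thm:A} with $r=4$ gives $e(G)\leq(n^3-n)/15$. If $T$ is obtuse, then $G$ is also $K_4^-$-free by Lemma~\ref{lem:obtuse}. By Lemma~\ref{lem:F} it satisfies the hypotheses of Theorem~\ref{thm:B}, so $e(G)\leq(n^3-n)/24$.

The lower bounds follow from Lemma~\ref{lem:lower}, with $r=4$ in (a) and $r=3$ in (b).\qed

\medskip
Taking $d=2$ in Lemma~\ref{lem:generic} and $r=3$ in Theorem~\ref{thm:A} recovers Theorem~\ref{thm:BCL}.

\subsection{Proof of Theorem~\ref{thm:equi}}

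The upper bound follows from Lemma~\ref{lem:equi} and Theorem~\ref{thm:A} with $r=d+1$. The lower bounds follow from Lemma~\ref{lem:lower} applied to a regular simplex.\qed

\subsection{Proof of Theorem~\ref{thm:alld}}

We use the following two results. A triangle in an edge-coloured graph is \emph{rainbow} if its three edges have different colours.

\begin{theo}[Balogh, Hu, Lidick\'y, Pfender, Volec, Young~\cite{BHLPVY}]\label{thm:rainbow}
Every $3$-edge-colouring of $K_n$ has at most $(\frac25+o(1))\binom n3$ rainbow triangles.
\end{theo}

\begin{theo}[Baber, Talbot~\cite{BT}]\label{thm:BT}
We have $\textup{ex}(n,K_4^-)\leq(0.2871+o(1))\binom n3$.
\end{theo}

Both lower bounds in Theorem~\ref{thm:alld} come from Lemma~\ref{lem:lower}. For obtuse $T$, the upper bound follows from Lemma~\ref{lem:obtuse} and Theorem~\ref{thm:BT}.

It was noticed in~\cite{BCL} that Theorem~\ref{thm:rainbow} applies to almost congruent triangles, by colouring pairs according to their length. For similar triangles we need one colouring that works on all scales.

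Assume that $\log(b/a)$ and $\log(c/a)$ are linearly independent over $\mathbb Q$. This excludes only countably many algebraic curves. Fix $0<\delta<1/6$. By Kronecker's theorem there is a real $\theta$ such that, modulo $1$, the numbers $\theta\log(b/a)$ and $\theta\log(c/a)$ are within $\delta/2$ of $1/3$ and $2/3$, respectively. Choose $\eps$ so small that the same holds, with $\delta$ in place of $\delta/2$, for the sides $a'\leq b'\leq c'$ of every triangle that is $\eps$-similar to $T$.

Let $P\subseteq\R^d$ have $n$ points, and choose $\xi\in[0,1)$ uniformly at random. Colour the pair $xy$ according to which of the intervals $[0,\frac13)$, $[\frac13,\frac23)$, $[\frac23,1)$ contains
\[
\theta\log|x-y|+\xi\pmod1 .
\]
An edge of $G(P,T,\eps)$ with shortest side $a'$ is rainbow unless $\theta\log a'+\xi$ is within $\delta$ of a multiple of $1/3$. This has probability at most $6\delta$. So for some $\xi$ there are at least $(1-6\delta)\,e(G(P,T,\eps))$ rainbow triangles. Theorem~\ref{thm:rainbow} gives $\gamma_d(T)\leq\frac2{5(1-6\delta)}$, and we let $\delta\to0$.\qed

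\subsection{Proof of Theorem~\ref{thm:turan}}

Replacing members of a finite family by their blow-ups does not change its Tur\'an density~\cite{BS}. Each $F_i$ is contained in a blow-up of each of its finitely many homomorphic images. So we may forbid these images as well, and Theorem~\ref{thm:B} gives the upper bound.

For the lower bound, take the iterated balanced blow-up of an edge, which has $(\frac14+o(1))\binom n3$ edges. Its tight components are tripartite. Both $K_4^-$ and $C_5^-$ are tightly connected and not tripartite, so it contains neither of them. Hence it contains no $F_i$.\qed

\section{Concluding remarks}\label{sec:concl}

Some shapes must be excluded from Theorem~\ref{thm:space}. Let $T$ be the acute triangle with sides $1,1,s$, where $s^2=12/7$. Take an equilateral triangle of side $s$ and the two points on its axis at distance $s/2$ from its plane. Nine of the ten triples are congruent to $T$, so $\gamma_3(T)\geq9/20$ by Lemma~\ref{lem:lower}. On the other hand, the polynomials in Lemma~\ref{lem:generic} do not vanish at $(1,1)$, and both isosceles lines $X=1$ and $X=Y$ pass through this point. Hence Theorem~\ref{thm:space}(a) holds for all but finitely many acute isosceles triangles.

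The range of $\eps$ in Theorem~\ref{thm:equi} is optimal up to a constant factor. Take two concentric regular simplices of side $1$ in orthogonal subspaces, with $\lfloor d/2\rfloor+1$ and $\lceil d/2\rceil+1$ vertices. These are $d+2$ points of $\R^d$ with all distances $1-O(1/d)$. For $\eps\geq C/d$, with $C$ a large constant, Lemma~\ref{lem:lower} then gives the larger density $d/(d+3)$.

For $d\geq4$ we obtained the value $2/5$ for acute triangles only in the limit $\eps\to0$. We expect it to hold for fixed small $\eps$. The main case left open is that of obtuse triangles.

\begin{conj}\label{conj:obtuse}
For almost every obtuse triangle $T$ and every $d\geq4$, we have $\gamma_d(T)=1/4$.
\end{conj}

A proof would have to handle a second extremal construction. Let $p_0,p_2,p_4$ be unit vectors in $\R^2\times\{0\}\subseteq\R^4$ that form an equilateral triangle. Choose $h,h'\in\{0\}\times\R^2$ with $|h|^2=35/9$, $|h'|^2=23/9$ and $|h-h'|^2=11/9$, and put $p_1=\frac43p_0+h$ and $p_3=-\frac43p_4+h'$. Each of the five triangles $p_ip_{i+1}p_{i+2}$, with indices modulo $5$, has squared sides $3,4,8$ and is thus obtuse. The five points are affinely independent, so the same pattern exists for all nearby shapes. It is a tight $5$-cycle $C_5$, and iterating it also gives $(n^3-n)/24$ triangles when $n$ is a power of $5$.

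Finally, we do not settle the conjecture of Falgas-Ravry and Vaughan~\cite{FRV} that $\{K_4^-,C_5\}$ has Tur\'an density $1/4$. Theorem~\ref{thm:B} verifies it for $3$-graphs with no homomorphic image of $F_1$, $F_2$ or $F_3$. Such images do occur in some $\{K_4^-,C_5\}$-free $3$-graphs of density $1/4$. An example is the iterated blow-up of the $3$-graph on $\mathbb Z_7$ with edges $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$. An extension of Claim~\ref{cl:link} that is sharp for this example would be a natural next step.

\end{document}
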